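\documentclass[leqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pit}[1]{\par\smallskip\noindent\textup{#1}\enspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gv}{\mathrm{gv}}
\newcommand{\curv}{\mathrm{curv}}

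\begin{document}

\title[Godbillon--Vey gerbes and the exact range]
{Godbillon--Vey gerbes and the exact range of the invariants for families of foliated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupont and Kamber attach a class in smooth Deligne cohomology to a family of connections, provided a power of the fibre curvature vanishes. We replace this hypothesis by a necessary and sufficient one. For families of foliations of codimension $q$, their Godbillon--Vey $\ell$--gerbe depends on choices below the degree $n=q+\ell$ and vanishes above it. We prove that in this degree it takes every value, if $q\geq2$ or $\ell\leq1$. In particular the Fuks--Lodder--Kotschick class is non-zero for some family of real foliations in every codimension, including codimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Characteristic gerbes for families of bundles with connections were constructed by Dupont and Kamber \cite{DK}. The data are a smooth bundle $\pi\colon Y\to Z$ with closed oriented fibre $X$, a principal $G$-bundle $E\to Y$, a smooth family $A=\{A_z\}$ of connections over the fibres, and an invariant polynomial $Q$ of degree $n+1$, where
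\[
\dim X=2n+1-\ell,\qquad 0\leq\ell\leq 2n+1 .
\]
One extends $A$ to a connection $B$ on $E$ and integrates the secondary class of $B$ over the fibre. If $Q$ vanishes on a maximal compact subgroup (case I), the resulting class $[\Lambda_{Y/Z}(Q,B)]$ lies in $H^{\ell+1}_\D(Z)=\Omega^\ell(Z)/d\Omega^{\ell-1}(Z)$. If $Q$ comes with an integral class (case II), it lies in the smooth Deligne cohomology $H^{\ell+1}_\D(Z,\Z)$.

The main theorem of \cite{DK} (Theorems 1.2, 1.3 and 6.1) says that this class is independent of $B$ if $F_{A_z}^{n+1-\ell}=0$, and flat if $F_{A_z}^{n-\ell}=0$. For families of foliated bundles of codimension $q$ it gives invariants when $n-\ell\geq q$, and these are flat and rigid when $n-\ell>q$ \cite[Theorem 6.3]{DK}. We first determine the exact hypothesis.

\begin{definition}
For $0\leq j\leq n+1$, the family $A$ satisfies condition $(C_j)$ if
\[
Q(\xi_1,\dots,\xi_j,F_{A_z}^{\,n+1-j})=0\qquad\text{for all }z\in Z\text{ and all }\xi_1,\dots,\xi_j\in\mathfrak g .
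\]
For $j>n+1$, condition $(C_j)$ is the same as $(C_{n+1})$, that is $Q=0$.
\end{definition}

\begin{theorem}\label{A}
The following holds in both cases {\rm I} and {\rm II}.
\pit{(i)} If $(C_\ell)$ holds, then $[\Lambda_{Y/Z}(Q,B)]$ is independent of the extension $B$.
\pit{(ii)} Conversely, if $\dim Z>\ell$ and the class, or only its curvature, is independent of $B$, then $(C_\ell)$ holds.
\pit{(iii)} Under $(C_\ell)$ the class is flat if and only if the form \eqref{flat} below vanishes. This is so whenever $(C_{\ell+1})$ holds.
\end{theorem}

The greater part of the paper concerns the range $n-\ell\geq q$ for the normal bundles of foliations. Let $\F$ be a family of transversely oriented $C^\infty$ foliations of codimension $q\geq1$ on the fibres of $\pi$. Let $\alpha$ be a defining $q$-form along the fibres, and let $\beta$ be a $1$-form on $Y$ with $d\alpha=\beta\wedge\alpha$ on each fibre. Up to a constant factor, the \emph{Godbillon--Vey $\ell$--gerbe} of \cite[Example 7.6]{DK} is the class of
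\[
\Lambda(\F)=\int_{Y/Z}\beta\wedge(d\beta)^n\in\Omega^\ell(Z).
\]

\begin{theorem}\label{B}
Let $q\geq1$ and $\ell\geq0$.
\pit{(i)} If $n<q+\ell$ and $\dim Z>\ell$, then for every family $[\Lambda(\F)]$ depends on $\beta$.
\pit{(ii)} If $n>q+\ell$, then $\Lambda(\F)=0$. More generally $\int_{Y/Z}\beta\wedge Q'(F_B^n)=0$ for every adapted connection $B$ on the normal bundle and every invariant polynomial $Q'$ of degree $n$.
\pit{(iii)} Let $n=q+\ell$, and suppose that $q\geq2$ or $\ell\leq1$. Then for every compact $Z$, every class in $H^{\ell+1}_\D(Z)$ is the Godbillon--Vey gerbe of a family of foliations of codimension $q$ on $X\times Z\to Z$, for some closed oriented manifold $X$, not necessarily connected.
\end{theorem}

By (ii), the flat Godbillon--Vey gerbes proposed in \cite[Example 7.6]{DK} are all zero. By (i) and (iii), the bounds in \cite[Theorem 6.3]{DK} cannot be improved, even for normal bundles, for the values of $q$ and $\ell$ in (iii). We have not been able to prove (iii) for $q=1$ and $\ell\geq2$, and this case remains open.

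\begin{corollary}\label{C}
For every $q\geq1$ there is a smooth one-parameter family of real foliations of codimension $q$ on a closed oriented $(2q+2)$-manifold $X$ such that $[\dot\beta\wedge\beta\wedge(d\beta)^q]\in H^{2q+2}(X,\R)$ is non-zero for some value of the parameter.
\end{corollary}

This is the Fuks--Lodder--Kotschick class. It originates in work of Gelfand, Feigin and Fuks \cite{GFF}, \cite{Fu}, and was studied by Lodder \cite{Lo} and Kotschick \cite{Ko}. Asuke \cite{A1} records that no real foliation with non-zero class was known. He gives transversely holomorphic examples, and shows that the class vanishes for transversely projective foliations and for the examples of Heitsch; see also \cite{A2}. For $\ell=0$, Theorem \ref{B}(iii) amounts to the continuous variation of the Godbillon--Vey class, due to Thurston \cite{Th}; see \cite{He} and \cite{Mc} for higher codimension. Invariants of families of flat connections were studied further by Iyer \cite{Iy}, Castrill\'on L\'opez--Ferreiro P\'erez \cite{CF} and Mata \cite{Ma}.

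Theorem \ref{A} and the first two parts of Theorem \ref{B} are elementary, and are proved in sections \ref{s2} and \ref{s3}. The examples for $q\geq2$ in section \ref{s4} are explicit. They use Heitsch's idea \cite{He} of combining a flat vector bundle with a radial vector field.

The case $q=\ell=1$ takes up sections \ref{s5}--\ref{s7}. A Lie algebra cycle gives a $3$-chain of families of diffeomorphisms whose boundary is very small. We replace this boundary by successively smaller cycles of a fixed genus, and then remove all of them by an infinite repetition. Infinite repetitions in the homology of diffeomorphism groups go back to Mather \cite{M1} and were developed by Tsuboi \cite{Ts}. Here the cycles shrink doubly exponentially, which makes the repetition $C^\infty$. We also use Mather's rolling-up construction \cite{M2} and the conjugacy theorem of Arnold, Moser and Herman \cite{Her}. Section \ref{s8} contains two examples.

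\section{Invariants for families of connections}\label{s2}

\begin{proof}[Proof of Theorem \ref{A}]
Two extensions differ by a $1$-form $\tau$ with values in the adjoint bundle which vanishes on the fibres. By the variational formula \cite[Lemma 5.4]{DK}, the difference of the classes of $B+\tau$ and $B$ is represented, in both cases, by the $\ell$-form
\begin{equation}\label{var}
(n+1)\int_0^1\Big(\int_{Y/Z}Q(\tau,F_{B+t\tau}^n)\Big)dt .
\end{equation}
Extend $F_A$ to $Y$ by a splitting of $TY$ and write $F_B=F_A+F_1$, where $F_1$ vanishes on the fibres.

\pit{(i)} A term of $Q(\tau,F_B^n)$ survives integration over the fibre only if it has at most $\ell-1$ factors $F_1$. It then has at least $n+1-\ell$ factors $F_A$, and vanishes by $(C_\ell)$. This applies to every extension, so \eqref{var} is zero.

\pit{(iii)} The curvature is $\pm\int_{Y/Z}Q(F_B^{n+1})$ by \cite[Theorem 6.1]{DK}. Terms with more than $\ell+1$ factors $F_1$ do not survive integration, and terms with fewer vanish by $(C_\ell)$. So the curvature is
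\begin{equation}\label{flat}
\pm\binom{n+1}{\ell+1}\int_{Y/Z}Q(F_1^{\ell+1},F_A^{n-\ell}),
\end{equation}
read as zero if $\ell>n$. It vanishes under $(C_{\ell+1})$.

\pit{(ii)} Condition $(C_0)$ holds for reasons of degree, so let $\ell\geq1$. The forms \eqref{var} are closed. Hence $\int_{Y/Z}Q(\tau,F_B^n)$ is closed for all $B$ and $\tau$. Fix $y\in Y$ and an embedded $\ell$-sphere $S$ through $\pi(y)$ which bounds a ball. Then $Q(\tau,F_B^n)$ has integral zero over $\pi^{-1}S$. Let $z_1,\dots,z_\ell$ be coordinates on $S$ near $\pi(y)$. Since $\tau$ may be multiplied by any function,
\begin{equation}\label{pt}
dz_1\wedge Q(\xi_1,F_B^n)=0\quad\text{on }T_y(\pi^{-1}S),\qquad\text{for all }B\text{ and }\xi_1 .
\end{equation}
Put $j=\min(\ell,n+1)$. By changing $B$ by a form $\tau$ with $\tau(y)=0$, we can add to $F_B(y)$ any sum $\sum_{i=2}^jt_i\xi_i\omega_i$, where the $2$-forms $\omega_i$ vanish on the fibre. The coefficient of $t_2\cdots t_j$ in \eqref{pt} gives
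\[
dz_1\wedge\omega_2\wedge\dots\wedge\omega_j\wedge Q(\xi_1,\dots,\xi_j,F_B^{n+1-j})=0 .
\]
If $\ell\leq n+1$, take $\omega_i=dz_i\wedge a_i$ with arbitrary covectors $a_i$. Then $Q(\xi_1,\dots,\xi_\ell,F_A^{n+1-\ell})$ has product zero with every form of complementary degree on the fibre, so it vanishes. If $\ell>n+1$, then $\dim X<n$. Pair each of $\dim X$ coordinate covectors of the fibre with one of $dz_2,\dots,dz_\ell$, and pair the remaining $dz_i$ with each other. This makes $dz_1\wedge\omega_2\wedge\dots\wedge\omega_{n+1}$ a volume form, so $Q=0$.
\end{proof}

\section{Godbillon--Vey gerbes}\label{s3}

The leaves of a family $\F$ form a foliation of $Y$. The form $\beta$ is determined by $\alpha$ up to a $1$-form vanishing on the leaves. Both $d\beta$ and the curvature of an adapted connection vanish on the leaves. Over an $\ell$-dimensional submanifold $S\subset Z$ this foliation has codimension $q+\ell$.

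\begin{proof}[Proof of Theorem \ref{B}, {\rm(i)} and {\rm(ii)}]
On $\pi^{-1}S$, a product of more than $q+\ell$ forms vanishing on the leaves is zero. So the $\ell$-forms in (ii) vanish on every $S$, and hence identically.

For (i), let $S$ be an embedded $\ell$-sphere. The manifold $\pi^{-1}S$ has dimension $2n+1$, and $q+\ell\geq n+1$. So it has a chart $(y_0,\dots,y_n,x_1,\dots,x_n)$ with the $y_i$ constant on the plaques. For $\tau=\sum f_i\,dy_i$ with compact support in the chart,
\[
\int\tau\wedge(d\tau)^n=\pm(n+1)!\int f_0\,\frac{\partial(f_1,\dots,f_n)}{\partial(x_1,\dots,x_n)} ,
\]
and we choose the $f_i$ to make this non-zero. Extend $\tau$ to a form on $Y$ vanishing on the leaves. If $\beta$ is replaced by $\beta+t\tau$, then $\int_S\Lambda(\F)$ becomes a non-constant polynomial in $t$.
\end{proof}

From now on $n=q+\ell$, so that $[\Lambda(\F)]$ is an invariant by \cite[Theorem 6.3]{DK}. We put
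\[
\curv(\F)=\int_{Y/Z}(d\beta)^{q+\ell+1}=\pm\, d\Lambda(\F).
\]

\begin{lemma}\label{real}
Suppose that some family of codimension $q$ over an $(\ell+1)$-dimensional base has $\curv(\F)\neq0$. Then the conclusion of Theorem \ref{B}{\rm(iii)} holds for $(q,\ell)$. If $\ell=1$, then Corollary \ref{C} holds for $q$.
\end{lemma}

\begin{proof}
Near a point where the curvature is non-zero, trivialize the bundle and choose coordinates with $d\Lambda(\F)=dy_0\wedge\dots\wedge dy_\ell$ on a cube $|y_i|<c$. There $\Lambda(\F)=y_0\,dy_1\wedge\dots\wedge dy_\ell$ modulo exact forms. (For $\ell=0$, remove the constant term by adjoining a constant family with the opposite orientation.) Pulling back along maps from $Z$ to the cube realizes all forms $a_0\,da_1\wedge\dots\wedge da_\ell$ with $|a_i|<c$. Every $\ell$-form on a compact manifold is a finite sum of these, and disjoint union of fibres adds the classes.

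For $\ell=1$, choose $\beta$ without components along the cube. On a coordinate line with parameter $s$ we then have
\[
\Lambda(\F)=\pm(q+1)\Big(\int_X\dot\beta\wedge\beta\wedge(d_X\beta)^q\Big)ds .
\]
As $\Lambda(\F)\neq0$, this is non-zero on some such line.
\end{proof}

\section{Codimension at least two}\label{s4}

Let $V$ be the flat plane bundle over a closed hyperbolic surface given by a lift of its Fuchsian group to $\mathrm{SL}(2,\R)$. Choose a fibre metric compatible with the area form, with norm $r$ and unit circle bundle $M$. Off the zero section the flat leaves are given by $\alpha_0=0$ and $dr=r\gamma$, for $1$-forms $\alpha_0,\gamma$ on $M$. The parallel area form $(dr-r\gamma)\wedge r\alpha_0$ is closed, so $d\alpha_0=-2\gamma\wedge\alpha_0$. The form $\alpha_0$ defines Roussarie's foliation, and $\int_M\gamma\wedge d\gamma\neq0$ \cite{GV}. Let $W$ be the $S^2$-bundle obtained by doubling the disc bundle of $V$.

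\begin{lemma}\label{susp}
Let $\F_1$ be a family of codimension $p\geq0$ on $Y_1\to Z$, with fibre dimension $2p+1+\ell$ and forms $\alpha_1,\beta_1$. Let $\sigma$ be a $1$-form on $Y_1$ which is closed along the leaves, and put $k=p+\ell+1$. Then $W\times Y_1\to Z$ carries a family $\F$ of codimension $p+2$ with
\[
\curv(\F)=c\sum_{j=1}^k(k+1-j)\int_{Y_1/Z}(d\sigma)^j\wedge(d\beta_1)^{k-j},\qquad c\neq0 .
\]
\end{lemma}

\begin{proof}
Put $\zeta=\frac12(\sigma-\beta_1)$ and $\theta=\gamma+\zeta$. Twist the connection of $V$ by the scalar form $\zeta$. It remains flat along the product of the surface with each leaf of $\F_1$. So it defines a family of codimension $p+2$ on $V\times Y_1$, given off the zero section by $\F_1$, $\alpha_0=0$ and $dr=r\theta$.

Choose a smooth function $v$ on $[0,1]$ which is positive on $(0,1)$, equal to $u$ near $u=0$, and flat at $u=1$. Identify $V$ with the open disc bundle by a radial map $u=u(r)$ which is the identity near $0$ and takes $r\partial_r$ to $v(u)\partial_u$. The last equation becomes $du=v(u)\theta$. Along the boundary it agrees with $du=0$ to infinite order, whatever $\sigma$ is. We may therefore glue the disc bundle for $\sigma$ to the disc bundle for $\sigma=0$, and we obtain a smooth family $\F$ on $W\times Y_1$.

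Let $\mu(u)$ be positive for $u>0$, equal to $u$ near $0$ and to $1$ near $1$. As defining form take $\mu(du-v\theta)\wedge\alpha_0\wedge\alpha_1$, with the opposite sign on the second half. It is smooth and non-vanishing on $W\times Y_1$. With $t=(\mu v)'/2\mu$, differentiation gives
\begin{equation}\label{beta}
\beta=2t\theta-2\gamma+\beta_1=t\sigma+(1-t)(\beta_1-2\gamma).
\end{equation}
Here $t=1$ near $u=0$, and $t$ is flat at $u=1$, so $\beta$ is smooth. We have
\[
d\beta=dt\wedge(\sigma-\beta_1+2\gamma)-2(1-t)\,d\gamma+\big(t\,d\sigma+(1-t)\,d\beta_1\big).
\]
Only the terms of $(d\beta)^{k+2}$ containing $dt\wedge\gamma\wedge d\gamma$ contribute to the integral over the disc bundle. That integral is therefore a non-zero constant times
\[
\int_0^1(1-t)\big(t\,d\sigma+(1-t)\,d\beta_1\big)^k\,dt=\frac{k!}{(k+2)!}\sum_{j=0}^k(k+1-j)(d\sigma)^j\wedge(d\beta_1)^{k-j}.
\]
The second half has the opposite orientation and cancels the term $j=0$.
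\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm(iii)} and Corollary \ref{C} for $q\geq2$]
By Lemma \ref{real} it suffices to find a family with non-zero curvature over $\R^{\ell+1}$. Let $z_0,\dots,z_\ell$ be the coordinates.

For $q=2$, take $p=0$, the fibre $T^{\ell+1}$ with angles $\theta_i$, $\beta_1=0$ and $\sigma=\sum_{i=0}^\ell z_i\,d\theta_i$. Only the term $j=k$ occurs, and it is non-zero.

For $q=3$, take $p=1$ and the constant family on $M\times T^\ell$ defined by $\alpha_0$, so that $\beta_1=-2\gamma$. Put $\sigma=z_0\beta_1+\sum_{i=1}^\ell z_i\,d\theta_i$. Here $k=\ell+2$. The terms with $j\leq\ell$ vanish because $(d\beta_1)^2=0$. At $z_0=0$ the term $j=\ell+2$ vanishes, and the term $j=\ell+1$ is a non-zero multiple of $\big(\int_M\gamma\wedge d\gamma\big)\,dz_0\wedge\dots\wedge dz_\ell$.

Finally, the choice $\sigma=\beta_1$ passes from codimension $q$ to $q+2$ and multiplies the curvature by a non-zero constant.
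\end{proof}

\section{Groups of small diffeomorphisms}\label{s5}

In sections \ref{s5}--\ref{s7} we take $Z=(\R/2\pi\Z)^2$ and $I=(0,1)$. For a function $u$ on $\R\times Z$, we write $\id+u$ for the map $(x,z)\mapsto(x+u(x,z),z)$. Such a map is identified with its first component, and a prime denotes $\partial/\partial x$. If $m$ does not depend on $x$, we put $T_m=\id+m$. The commutator of maps is $[f,g]=fgf^{-1}g^{-1}$, and the bracket of functions is $[u,v]=uv'-vu'$.

We use Gevrey norms, in the manner of \cite{MS}:
\[
|u|_\rho=\sum_{k\geq0}\frac{\rho^k}{k!^2}\max_{|\nu|=k}\sup|\partial^\nu u| .
\]
For $0<\sigma<\rho\leq1$ they satisfy
\begin{equation}\label{gev}
|uv|_\rho\leq|u|_\rho|v|_\rho,\qquad|u'|_{\rho-\sigma}\leq C\sigma^{-2}|u|_\rho,\qquad|u\circ(\id+v)|_\rho\leq|u|_{\rho+|v|_\rho}.
\end{equation}
The first two are immediate. The third follows from Fa\`a di Bruno's formula and the inequality $(k_1+\dots+k_j)!\geq j!\,k_1!\cdots k_j!$ for $k_i\geq1$. All cut-off functions below have finite norm for some $\rho>0$.

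To keep estimates and lengths of words uniform, we work with whole families of maps at once. Let $J$ be a set with two functions $\eps,\rho\colon J\to(0,\frac12]$ such that all the sets $J_N=\{\eps\leq\rho^N\}$ are non-empty. A \emph{germ} is a family indexed by some $J_N$, two families being identified if they agree on a smaller $J_N$. Any finite number of relations among germs holds on a common $J_N$.

\begin{definition}
A germ $u$ of functions has \emph{weight} $a\in\{0,1,2,\dots\}$ if there is a constant $C$ with $|u|_{\rho/C}\leq\rho^{-C}\eps^a$ on some $J_N$. Let $\fa_a$ consist of the germs of weight $a$ supported in a compact subset of $I\times Z$ independent of the index. Let $R_a$ consist of the germs of weight $a$ that do not depend on $x$. For $a\geq1$ put
\[
\B_a=\{\id+u\mid u\text{ has weight }a\},\qquad\G_a=\id+\fa_a .
\]
\end{definition}

Thus $\fa_{a+1}\subset\fa_a$. The space $\fa_a$ is stable under differentiation and multiplication by $x$, and its elements with $\int u\,dx=0$ are derivatives of elements of $\fa_a$. Weights add under products. Conversely, every $u\in\fa_{a+b}$ is a product $(\eps^a\chi)(\eps^{-a}u)$, with $\chi$ a cut-off function equal to $1$ on the support of $u$.

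By \eqref{gev}, $\B_a$ and $\G_a$ are groups; the inverse $\id+y$ of $\id+u$ is found from $y=-u\circ(\id+y)$ by the contraction principle. Also $\G_a$ is normal in $\B_1$. For $u,v$ of weights $a,b\geq1$, Taylor's formula gives
\begin{equation}\label{bch}
\begin{aligned}
(\id+u)(\id+v)&=\id+u+v&&\text{modulo weight }a+b,\\
[\id+u,\id+v]&=\id-[u,v]&&\text{modulo weight }a+b+1 .
\end{aligned}
\end{equation}

The next lemma is the classical conjugacy theorem (cf.\ \cite{Her}). We include the proof because we need it in these norms, uniformly in the period.

\begin{lemma}\label{kam}
Let $\delta$ be a germ of numbers in $(0,1]$, and let $\Phi\in\B_b$ commute with $T_\delta$. Then $\Phi=T_m[V,T_{\sqrt2\delta}]$, with $m\in R_b$ and with $V\in\B_b$ commuting with $T_\delta$.
\end{lemma}

\begin{proof}
Put $T=T_{\sqrt2\delta}$ and $F=\Phi T$. We make the $\delta$-periodic function $E=F\circ V-V\circ T-m$ vanish by Newton's method, starting from $(V,m)=(\id,0)$. Given $(V,m)$, solve
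\[
y\circ T-y=(E-\mu)/(V'\circ T).
\]
Here $\mu(z)$ is chosen so that the right side has mean zero in $x$, and $y$ is periodic with mean zero. Replace $(V,m)$ by $(V+V'y,m+\mu)$. Since $(F'\circ V)V'=E'+V'\circ T$, the new error is $E'y$ plus the second order Taylor remainder of $F$ at $V$ in the direction $V'y$.

We have $|e^{2\pi ik\sqrt2}-1|\geq1/|k|$ for $k\neq0$. So the solution of $y\circ T-y=r$ satisfies $\sup|y|\leq C\sup|r'''|$, with $C$ independent of $\delta$, and the same holds for each partial derivative.

Let $\rho_0=\rho/C$ be a radius with $\eta=|\Phi-\id|_{\rho_0}\leq\rho^{-C}\eps^b$. Start at the radius $\rho_0/2$, and reduce it by $\sigma_j=2^{-j-3}\rho_0$ at step $j\geq0$. Suppose that $V-\id$ and $V'-1$ have norm at most $\rho_0/8$, and that the current error is smaller than a fixed power of $\sigma_j$. Then \eqref{gev} bounds the increments of $V$, $V'$ and $m$ by $\sigma_j^{-N_0}|E|$, and the new error by $\sigma_j^{-N_0}|E|^2$, for an absolute constant $N_0$. On a suitable $J_N$, $\eta$ is smaller than any prescribed power of $\rho_0$. Hence these conditions persist, and the iteration converges at the radius $\rho_0/4$ with total increment at most $\rho^{-C'}\eta$.
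\end{proof}

\begin{lemma}\label{perf}
There is an absolute constant $g_0$ such that every element of $\G_{4a}$ is a product of $g_0$ commutators of elements of $\G_a$.
\end{lemma}

\begin{proof}
Conjugation of a given element of $\G_a$ by $\id+u\in\B_a$ agrees with conjugation by $\id+\chi u\in\G_a$, for a suitable cut-off function $\chi$. So $\B_a$ acts trivially on the abelianization $H_1(\G_a)$. So do the dilations $x\mapsto(1\pm\eps^a)x$.

For $t\in R_a$, the elements $f\in\B_a$ with $[f,T_t]\in\G_a$ form a group. On this group $\psi_t(f)=[f,T_t]\in H_1(\G_a)$ is a homomorphism, since $[fg,T_t]=f[g,T_t]f^{-1}[f,T_t]$. It vanishes on $\G_a$ and on commutators. In the same way $\psi_t(f)$ is additive in $t$.

Fix a step function of $x$ which passes from $0$ to $1$ inside $I$. For $m\in R_a$ let $S_m$ be $\id$ plus $m$ times this function. Then $\langle m,t\rangle=\psi_t(S_m)$ is biadditive on $R_a\times R_a$. Conjugation by the dilations gives $\langle(1+s)m,(1+s)t\rangle=\langle m,t\rangle$ for $s=\pm\eps^a$. Adding these two equations gives $2\langle\eps^am,\eps^at\rangle=0$. Replacing $m$ by $m/2$, we conclude that
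\begin{equation}\label{pair}
\langle m,t\rangle=0\qquad\text{for }m,t\in R_{2a}.
\end{equation}

Now let $h\in\G_{4a}$, $\delta=\eps^{2a}$ and $T=T_\delta$. Following Mather \cite{M2}, form the locally finite product
\[
U=h\cdot ThT^{-1}\cdot T^2hT^{-2}\cdots .
\]
It satisfies $hTU=UT$, that is $h=[U,T]$. It is the identity to the left of the support of $h$. To the right of that support it agrees with a map $\Phi$ commuting with $T$. On $(-\infty,2]$ at most $3/\delta$ factors matter. Repeated use of \eqref{gev} therefore shows that $U$ and $\Phi$ lie in $\B_{2a}$.

Write $\Phi=T_m[V,T_{\sqrt2\delta}]$ by Lemma \ref{kam}. Let $V_1$ be $\id$ plus $V-\id$ times the step function. Then $U\equiv S_m[V_1,T_{\sqrt2\delta}]$ modulo $\G_a$, and $V_1$ and $T_{\sqrt2\delta}$ lie in the domain of $\psi_\delta$. So the class of $h$ is $\psi_\delta(U)=\langle m,\delta\rangle$, which is zero by \eqref{pair}. We have used a fixed finite list of identities, each costing a bounded number of commutators. This gives $g_0$.
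\end{proof}

The last lemma of this section is a weighted form of the fact that the Gelfand--Fuks cocycle gives the universal central extension of the vector fields on the line. For a purely algebraic treatment of the unweighted statement see Skryabin \cite{Sk}. Fix $w\geq6$. Call a tuple $(u_i)$ \emph{admissible} if $u_i\in\fa_{a_i}$ with $a_i\geq1$ and $\sum a_i\geq w$.

\begin{lemma}\label{lie}
Let $\omega$ be an antisymmetric biadditive function of admissible pairs, with values in an abelian group, which vanishes on pairs of total weight $w+1$. Suppose that for admissible triples
\begin{equation}\label{jac}
\omega([f,g],h)+\omega([g,h],f)+\omega([h,f],g)=0 .
\end{equation}
If finitely many admissible pairs $(u_i,v_i)$ satisfy $\sum[u_i,v_i]\in\fa_{w+1}$ and $\sum\int u_i'''v_i\,dx\in R_{w+1}$, then $\sum\omega(u_i,v_i)=0$.
\end{lemma}

\begin{proof}
An identity valid for all admissible arguments can be divided by an integer, by dividing one argument. We do this without comment.

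Call a symmetric biadditive function $\theta$ \emph{balanced} if $\theta(hf,g)=\theta(f,hg)$ for admissible triples. Such a function has the form $\theta(f,g)=\psi(fg)$, with $\psi$ additive on $\fa_w$. Indeed, put $\psi(u)=\theta(\eps\chi,u/\eps)$, with $\chi=1$ on the support of $u$. For a second choice $\chi_1$, apply the balancing identity to $(\eps\chi,\eps\chi_1,u/\eps^2)$; this shows that $\psi$ is well defined. If $f$, say, has weight $2$, then writing $f=(\eps\chi)(f/\eps)$ gives $\theta(f,g)=\psi(fg)$.

Put $\omega_0=\omega$ and $\omega_{k+1}(u,v)=\omega_k(xu,v)-\omega_k(u,xv)$. Then $\omega_k$ is symmetric for odd $k$ and antisymmetric for even $k$. Apply \eqref{jac} term by term to the tensor $P(x_1,x_2,x_3)f(x_1)g(x_2)h(x_3)$, for a polynomial $P$. The bracket of the first two factors is $\partial_2-\partial_1$ followed by restriction to $x_1=x_2$, and cyclically. The choice $P=(x_1-x_2)(x_2-x_3)(x_3-x_1)$ gives
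\begin{equation}\label{cyc}
\omega_2(fg,h)+\omega_2(gh,f)+\omega_2(hf,g)=0 .
\end{equation}
The choice $P=(x_1-x_2)^k$ gives
\begin{multline}\label{star}
\omega_k([h,f],g)+\omega_k(f,[h,g])+k\,\omega_{k-1}(hf,g)-k\,\omega_{k-1}(f,hg)\\
=\begin{cases}2\,\omega(fg,h),&k=1,\\0,&k=2,3.\end{cases}
\end{multline}

Subtract \eqref{cyc} for $(f,xg,h)$ from \eqref{cyc} for $(xf,g,h)$. This shows that $\omega_3$ is balanced, say $\omega_3(u,v)=\psi(uv)$. Now \eqref{star} for $k=3$ and \eqref{cyc} give, with $u=fg$,
\[
3\,\omega_2(u,h)=\psi(hu'-2h'u).
\]
This holds for all admissible pairs in which $u$ has weight $2$. If $h$ also has weight $2$, antisymmetry gives $\psi((uh)')=0$. So $\psi$ vanishes on all derivatives in $\fa_w$, and $\omega_2(u,h)=\psi(u'h)$. By antisymmetry this last formula holds for all admissible pairs.

The function $\tilde\omega(u,v)=\omega(u,v)-\psi(u'''v/6)$ again satisfies the hypotheses, and $\tilde\omega_2=0$. By \eqref{star} for $k=2$, $\tilde\omega_1$ is balanced, say $\tilde\omega_1(u,v)=\varphi(uv)$. Then $\bar\omega(u,v)=\tilde\omega(u,v)+\varphi([u,v]/2)$ satisfies the hypotheses, and $\bar\omega_1=0$. Equation \eqref{star} for $k=1$ now reads
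\[
\bar\omega(hf,g)+\bar\omega(gh,f)=2\,\bar\omega(fg,h).
\]
Together with its cyclic permutations, it shows that $\bar\omega(fg,h)$ is symmetric in $f,g,h$. Hence $\bar\omega(fgh,e)=\bar\omega(he,fg)$ for admissible quadruples. The left side is symmetric in all four arguments, while the right side changes sign when $(f,g)$ and $(h,e)$ are exchanged. So both vanish. Every admissible pair has an entry of weight $3$, which is a triple product. Thus $\bar\omega=0$, that is
\[
\omega(u,v)=\psi(u'''v/6)-\varphi([u,v]/2).
\]
Both $\psi$ and $\varphi$ vanish on $\fa_{w+1}$. An element of $\fa_w$ whose integral lies in $R_{w+1}$ is a derivative modulo $\fa_{w+1}$. The lemma follows.
\end{proof}

\section{Filling small two-cycles}\label{s6}

All groups are discrete, and homology has integer coefficients. For a group $\Gamma=F/\mathcal R$ with $F$ free, let $\{f,g\}$ be the commutator of lifts of $f,g\in\Gamma$ to the central extension $\hat\Gamma=F/[F,\mathcal R]$. By Hopf's formula, $H_2(\Gamma)$ consists of the products of these \emph{symbols} that project to $1$. A \emph{surface of genus $g$} in $\Gamma$ is a tuple $D=(f_1,g_1,\dots,f_g,g_g)$ with $\prod[f_i,g_i]=1$. Its class is $[D]=\prod\{f_i,g_i\}$.

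Call $\xi\in H_2(\Gamma)$ \emph{primitive} if the diagonal map sends it to $\xi\times1+1\times\xi$. Then $(\varphi\psi)_*\xi=\varphi_*\xi+\psi_*\xi$ for homomorphisms $\varphi,\psi$ with commuting images. By the K\"unneth formula, $[D]$ is primitive if the entries of $D$ lie in $[\Gamma,\Gamma]$.

The Bott cocycle \cite{Bo}
\[
b(f,g)=\int(\log f'\circ g)\,(\log g')'\,dx
\]
defines a homomorphism $\gv\colon H_2(\G_1)\to R_2$. It is unchanged by affine conjugation.

\begin{proposition}\label{improve}
If $\xi\in H_2(\G_3)$ and $\gv(\xi)=0$, then the image of $\xi$ in $H_2(\G_1)$ comes from $H_2(\G_a)$, for every $a$.
\end{proposition}

\begin{proof}
Let $K_w\subset\hat\G_1$ be generated by the symbols $\{f,g\}$ with $f\in\G_i$, $g\in\G_j$, $i,j\geq1$ and $i+j\geq w$. This is a normal subgroup, and it projects into $\G_w$. Hence $K_w/K_{w+1}$ is central in $\hat\G_1/K_{w+1}$. We have $\xi\in K_6$. We show that $\xi\in K_w$ implies $\xi\in K_{w+1}$, for $w\geq6$.

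For an admissible pair put $\omega(u,v)=\{\id+u,\id+v\}\in K_w/K_{w+1}$. This is antisymmetric. It is biadditive by \eqref{bch} and the identity $[fg,h]=f[g,h]f^{-1}[f,h]$. It satisfies \eqref{jac} by \eqref{bch} and the Hall--Witt identity. Write $\xi=\prod\{\id+u_i,\id+v_i\}$ with admissible pairs. As $\xi$ projects to $1$, \eqref{bch} gives $\sum[u_i,v_i]\in\fa_{w+1}$.

If $u,v$ have weights $i,j$, then $b(\id+u,\id+v)=\int u'v''\,dx$ modulo weight $i+j+1$. So in the central extension defined by $b$, the symbol of an admissible pair has central coordinate $2\int u'''v\,dx$ modulo $R_{w+1}$. These coordinates add modulo $R_{w+1}$. Thus $\gv(\xi)=0$ gives $\sum\int u_i'''v_i\,dx\in R_{w+1}$, and Lemma \ref{lie} shows that $\xi\in K_{w+1}$.

It follows that $\xi\in K_{8a}$. Let $L\subset\hat\G_1$ be the normal subgroup generated by the symbols with both entries in $\G_a$; it is generated by them as a group, since $\G_a$ is normal. Each generator of $K_{8a}$ has an entry in $\G_{4a}$. By Lemma \ref{perf} this entry has a lift in $L$, so the generator lies in $L$. Thus $\xi\in L$, and $\xi$ is the class of a surface in $\G_a$.
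\end{proof}

Put $g=2g_0+1$. The next lemma reduces any genus to $g$, by cutting a surface into pieces and placing them side by side.

\begin{lemma}\label{pack}
Let $\xi\in H_2(\G_{64})$. There are surfaces $D_1,\dots,D_N$ and $D^+$ of genus $g$ in $\G_{16}$, with $D^+$ supported in $[\frac14,\frac34]\times Z$, such that in $H_2(\G_4)$
\[
\xi=\sum_i[D_i],\qquad[D^+]=\sum_i[L_iD_iL_i^{-1}],\qquad\text{where }L_i(x)=\frac14+\frac{x+i-1}{2N}.
\]
The classes $[D_i]$ are primitive, and $\gv[D^+]=\gv(\xi)$.
\end{lemma}

\begin{proof}
Write $\xi=\prod_{i=1}^N\{f_i,g_i\}$. By Lemma \ref{perf}, the partial product $\prod_{j\leq i}[f_j,g_j]$ has a lift $s_i$ which is a product of $g_0$ symbols with entries in $\G_{16}$. Take $s_0=s_N=1$. The elements $s_{i-1}\{f_i,g_i\}s_i^{-1}$ are classes of surfaces $D_i$ of genus $g$, and their product is $\xi$.

The intervals $L_i(I)$ are disjoint. Let $D^+$ be the entrywise product of the surfaces $L_iD_iL_i^{-1}$. The entries of the $D_i$ lie in $[\G_4,\G_4]$ by Lemma \ref{perf}. So the $[D_i]$ are primitive, and the mixed K\"unneth terms in $[D^+]$ vanish. The last statement follows from the affine invariance of $b$.
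\end{proof}

Let $S^1=\R\cup\{\infty\}$, and let $\D$ be the group of diffeomorphisms of $S^1\times Z$ that preserve each circle $S^1\times\{z\}$ and its orientation. Let $\HH$ be the group of germs at $\eps=0$ of families $Lf_\eps\in\D$, where $L$ is an increasing affine map of $\R$ independent of $\eps$ and $z$, and $f_\eps=\id+O(\eps^4)$ in every $C^r$ norm. We speak of the \emph{standard} groups $\G_a$ when $J=(0,\frac12]$, $\eps$ is the coordinate and $\rho=\frac12$. The standard group $\G_4$ is a subgroup of $\HH$.

\begin{proposition}\label{fill}
Let $\xi$ be a class in $H_2$ of the standard group $\G_{64}$, with $\gv(\xi)=0$. Then $\xi$ maps to zero in $H_2(\HH)$.
\end{proposition}

\begin{proof}
\emph{The first surface.} Apply Lemma \ref{pack} to $\xi$, and call the resulting surface $D^{(0)}$. Affine conjugations are inner in $\HH$, so $\xi=[D^{(0)}]$ in $H_2(\HH)$. For a surface $D$, let $|D|_\rho$ be the largest norm $|f-\id|_\rho$ of an entry $f$. For some fixed $\rho_0$ and all small $\eps$ we have $|D^{(0)}|_{\rho_0}\leq\eps^{15}$ and $\gv[D^{(0)}]=0$.

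\smallskip\emph{The universal step.} Now take for $J$ the set of all triples $(D,\eps,\rho)$ with $\eps,\rho\in(0,\frac12]$, where $D$ is a surface of genus $g$ in $\D$ supported in $[\frac14,\frac34]\times Z$, with $\gv[D]=0$ and $|D|_\rho\leq\eps^3$. The first coordinate is a tautological surface $D$ in the group $\G_3(J)$ formed with this index set. Proposition \ref{improve} and Lemma \ref{pack} give relations
\begin{equation}\label{step}
[D]=\sum_{i=1}^N[D_i],\qquad[D^+]=\sum_{i=1}^N[L_iD_iL_i^{-1}]\qquad\text{in }H_2(\G_1(J)),
\end{equation}
with the $[D_i]$ primitive and $\gv[D^+]=0$. The number $N$ is now fixed, and we put $k=2N$. Since $D^+$ has weight $16$, there is a constant $C\geq1$ with $|D^+|_{\rho/C}\leq\eps^{15}$ on some $J_{N'}$. On a set of this form we therefore have a map
\[
\Theta(D,\eps,\rho)=(D^+,\eps^5,\rho/C)\in J .
\]
Iterate $\Theta$, starting from $(D^{(0)},\eps^5,\rho_0)$. This gives triples
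\[
(D^{(s)},\eps_s,\rho_s),\qquad\eps_s=\eps^{5^{s+1}},\quad\rho_s=\rho_0C^{-s},\qquad s\geq0 .
\]
For each $N'$, the whole orbit is defined and lies in $J_{N'}$ once $\eps$ is small enough.

Let $\PP$ be the group of germs at $\eps=0$ of sequences $(h_s)_{s\geq0}$ in $\D$, supported in $[0,1]\times Z$, such that
\[
\|h_s-\id\|_{C^r}\leq C_r\,2^{-rs}\eps^4\qquad\text{for all }r\text{ and }s .
\]
Evaluation along the orbit is a homomorphism $\G_1(J)\to\PP$. Indeed, an element of weight $1$ has $C^r$ norm at most $C_r\rho_s^{-r-C'}\eps_s$ at the point with index $s$, and $\eps_s\leq2^{-5^s}\eps^4$. Let $d$, $d^+$ and $d_i$ be the images of $[D]$, $[D^+]$ and $[D_i]$ in $H_2(\PP)$. Then $d$ is the class of the sequence $(D^{(s)})_s$, and $d^+$ is the class of the shifted sequence $(D^{(s+1)})_s$. By \eqref{step},
\begin{equation}\label{rel}
d=\sum_id_i,\qquad d^+=\sum_i(L_i)_*d_i,
\end{equation}
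where $L_i$ acts on $\PP$ by conjugation. All these classes are primitive.

\smallskip\emph{The infinite repetition.} Given pairwise disjoint sets $S_s\subset\{1,\dots,k^{s+1}\}$, put
\[
\Sigma_S(h)=\prod_s\prod_{j\in S_s}T_j\,h_s\,T_j^{-1},\qquad h\in\PP .
\]
The factors have disjoint supports. The displacement of $\Sigma_S(h)$ is a Schwartz function of $x$, with every seminorm $O(\eps^4)$. In the chart $1/x$ it gives a smooth map, infinitely tangent to the identity at $\infty$, with the same bounds. So $\Sigma_S$ is a homomorphism $\PP\to\HH$.

Let $\Sigma$, $\Sigma'$ and $\Sigma''$ correspond to $S_s=\{k^s\}$, $S_s=\{k^{s+1}\}$ and $S_s=\{j\mid k^s<j<k^{s+1}\}$. Conjugation by $T_1$ takes $\Sigma\cdot\Sigma''$ to $\Sigma''\cdot\Sigma'$. Hence
\begin{equation}\label{same}
\Sigma_*=\Sigma'_*\qquad\text{on primitive classes}.
\end{equation}
The map $L_i$ has slope $1/k$, so $\Sigma(L_ihL_i^{-1})=L_i\Sigma'(h)L_i^{-1}$. Also $\Sigma(h)$ is the commuting product of $T_1h_0T_1^{-1}$ and $\Sigma'$ of the shifted sequence. With \eqref{rel} and \eqref{same} we obtain, in $H_2(\HH)$,
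\[
\Sigma_*d-[D^{(0)}]=\Sigma'_*d^+=\Sigma_*d^+=\sum_i\Sigma'_*d_i=\sum_i\Sigma_*d_i=\Sigma_*d .
\]
Therefore $[D^{(0)}]=0$.
\end{proof}

\section{Codimension one}\label{s7}

Choose a length element on $S^1$ which equals $dx$ on $I$. For $f\in\D$, let $\lambda_f$ be the logarithm of the derivative of $f$ along $S^1$, so that $\lambda_{fg}=\lambda_f\circ g+\lambda_g$. With $d$ the differential on $S^1\times Z$, put
\[
\kappa(f,g,h)=\Big(\int_{S^1}d(\lambda_f\circ gh)\wedge d(\lambda_g\circ h)\wedge d\lambda_h\Big)_{z=0}(\partial_{z_1},\partial_{z_2}).
\]
This is a real $3$-cocycle on $\D$, being the fibre integral of the cup cube of the $1$-cocycle $d\lambda$.

\begin{proposition}\label{kappa}
There is a class in $H_3(\D)$ on which $\kappa$ is non-zero.
\end{proposition}

\begin{proof}
We use the standard groups $\G_a$. The value of $\kappa$ modulo $O(\eps^4)$ defines a cocycle on $\G_1/\G_a$ for $a\geq4$. On three elements with leading terms $\id+\eps u$, $\id+\eps v$, $\id+\eps y$, it equals $\eps^3\kappa_0(u,v,y)$, where
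\[
\kappa_0(u,v,y)=\Big(\int_{\R}du'\wedge dv'\wedge dy'\Big)_{z=0}(\partial_{z_1},\partial_{z_2}).
\]

\emph{A Lie algebra cycle.} The polynomial
\[
P=(x_1-x_3)^3(x_1-2x_2+x_3)=\sum c_{ijk}\,x_1^ix_2^jx_3^k
\]
satisfies $\partial_aP=\partial_bP$ on each of the planes $x_a=x_b$. (It is a quasi-invariant of the symmetric group in the sense of \cite{FV}.) It vanishes to order four on the line $x_1=x_2=x_3$, and $\partial_1\partial_2\partial_3^2P=-12$. Let $\phi\geq0$ be a non-zero cut-off function on $I$, and put
\[
\zeta=\sum c_{ijk}\,(\eps\,\phi x^i\sin z_1)\wedge(\eps\,\phi x^j\sin z_2)\wedge(\eps\,\phi x^k).
\]
Let $\mathfrak n$ be the Lie algebra over $\Q$ generated by these finitely many vector fields, modulo $\eps^{256}$. It is nilpotent and finite-dimensional. Since $[\phi x^i,\phi x^j]=(j-i)\phi^2x^{i+j-1}$, the three conditions on $P$ say that the three groups of terms in $\partial\zeta$ vanish separately. So $\zeta$ is a cycle in $\bigwedge^3\mathfrak n$. Applying $\kappa_0$ to the coefficients of $\eps$ gives
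\[
\kappa_0(\zeta)=\pm\int\partial_1\partial_2\partial_3^2\big(\phi(x_1)\phi(x_2)\phi(x_3)P\big)\Big|_{x_1=x_2=x_3=x}dx=\pm12\int\phi^3\,dx\neq0 .
\]

\emph{An approximate cycle.} The truncated flow gives a homomorphism from the Campbell--Hausdorff group of $\mathfrak n$ to $\G_1/\G_{256}$, after reversing the sign of the vector fields. Take a lattice $\Gamma$ in this group. By Nomizu's theorem \cite{No}, $H^*(\Gamma,\R)\cong H^*(\mathfrak n\otimes\R)$ as algebras. The coefficient of $\eps^3$ in $\kappa|_\Gamma$ is a sum of triple cup products of characters, and it corresponds to a non-zero multiple of $\kappa_0$. As $\kappa_0(\zeta)\neq0$, we obtain a class $\eta\in H_3(\G_1/\G_{256})$ with
\[
\kappa(\eta)=c_0\,\eps^3+O(\eps^4),\qquad c_0\neq0 .
\]

By Lemma \ref{perf} the map $H_1(\G_{256})\to H_1(\G_{64})$ is zero. Compare the Hochschild--Serre spectral sequences of $\G_1$ for these two normal subgroups. By naturality, the differential $d^2\colon E^2_{3,0}\to E^2_{1,1}$ for $\G_{64}$ vanishes on the image of $\eta$ in $H_3(\G_1/\G_{64})$. This image is therefore transgressive, that is, it lifts to $H_3(\G_1,\G_{64})$. So there is a chain $c\in C_3(\G_1)$ with $\partial c\in C_2(\G_{64})$ and $\kappa(c)=c_0\eps^3+O(\eps^4)$.

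\smallskip\emph{Closing it up.} The cycle $\partial c$ bounds in $\G_1$, so $\gv(\partial c)=0$. By Proposition \ref{fill} there is a chain $c'\in C_3(\HH)$ with $\partial c'=\partial c$. The $z$-derivatives of elements of $\HH$ are $O(\eps^4)$, and every term of $\kappa$ contains such a derivative. Hence $\kappa(c')=O(\eps^4)$. Evaluating the finite chain $c-c'$ at a small value of $\eps$ gives a cycle in $\D$ on which $\kappa$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm(iii)} and Corollary \ref{C} for $q=1$]
For $\ell=0$, apply Lemma \ref{real} to Thurston's smooth family with non-constant Godbillon--Vey number \cite{Th}.

For $\ell=1$, represent the class of Proposition \ref{kappa} by a closed oriented $3$-manifold $N$ and a homomorphism $\varphi\colon\pi_1N\to\D$. We may take $N$ connected. Then
\[
Y=(\tilde N\times S^1\times Z)/\pi_1N\longrightarrow Z
\]
is a family of flat circle bundles over $N$. So it is a family $\F$ of foliations of codimension one on closed oriented $4$-manifolds.

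Its curvature is computed by Bott's formula \cite{Bo}, with $z$ carried along. Let $\{t_g\}_{g\in\pi_1N}$ be an equivariant partition of unity on $\tilde N$, and write $l_g=\lambda_{\varphi(g)^{-1}}$. Multiplying the length element by $\exp\sum t_gl_g$ gives an invariant defining form. We may then take $\beta=\sum l_g\,dt_g$, so that $d\beta=\sum dl_g\wedge dt_g$. Where only four functions $t_0,\dots,t_3$ are non-zero,
\[
(d\beta)^3=\pm6\,d(l_1-l_0)\wedge d(l_2-l_1)\wedge d(l_3-l_2)\wedge dt_1\wedge dt_2\wedge dt_3 .
\]
Thus integration over the circles gives, up to sign, the de Rham representative of $\varphi^*\kappa$ associated with the partition of unity. Hence
\[
\curv(\F)_{z=0}(\partial_{z_1},\partial_{z_2})=\pm\langle\varphi^*\kappa,[N]\rangle\neq0,
\]
and Lemma \ref{real} applies.
\end{proof}

\begin{remarks}
\pit{1.} For $q=1$ and general $\ell$, the boundary to be filled is a cycle of degree $\ell+1$. Our proof of Proposition \ref{fill} is confined to degree two. This is the reason for the restriction in Theorem \ref{B}(iii).
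\pit{2.} Proposition \ref{fill} is related to the question whether the Godbillon--Vey invariant is injective on $\pi_3(B\overline\Gamma_1)$; see \cite{KMM} for recent work. The proposition concerns only small cycles of Gevrey class, and we make no claim about that question.
\end{remarks}

\section{Examples}\label{s8}

\begin{example}
Condition $(C_\ell)$ is strictly weaker than the hypothesis of \cite{DK}. Take $G=U(1)^2$, $n=2$, $\ell=1$, and $Q(\xi_1,\xi_2)=\xi_1^3+\xi_2^3$, with the usual normalization of Chern forms. On $X=T^4=\R^4/\Z^4$ take two line bundles with Chern forms $\omega_1=dx_1\wedge dx_2$ and $\omega_2=dx_3\wedge dx_4$. Add $z_1\,dx_3+z_2\,dx_4$ to the first connection, for $z\in Z=\R^2$.

Since $\omega_1\wedge\omega_2\neq0$, we have $F_{A_z}^2\neq0$, and the theorem of \cite{DK} does not give independence of the extension. But $\omega_1^2=\omega_2^2=0$, so $(C_1)$ holds. Theorem \ref{A} therefore gives a canonical line bundle with connection on $Z$. Its curvature is $\pm6\,dz_1\wedge dz_2$.
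\end{example}

\begin{example}
In codimension two, Corollary \ref{C} can be checked in a few lines. Apply the construction of Lemma \ref{susp} with $p=0$, the fibre $T^2=\R^2/\Z^2$, and $\sigma=d\theta_0+s\,d\theta_1$, where $s$ is the parameter. This gives a family of flat $S^2$-bundles on the $6$-manifold $W\times T^2$. On the second half $\dot\beta=0$. On the first half, \eqref{beta} gives $\beta=t\sigma-2(1-t)\gamma$ and $\dot\beta=t\,d\theta_1$. Hence
\[
\dot\beta\wedge\beta\wedge(d_X\beta)^2=8t(1-t)\,d\theta_1\wedge dt\wedge d\theta_0\wedge\gamma\wedge d\gamma .
\]
The integral is $\pm\frac43\int_M\gamma\wedge d\gamma$, which is non-zero for every value of $s$.
\end{example}

\end{document}
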